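\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\title[Periodic points and $\mathbb{Z}_p$-extensions]{Periodic points of $p$-adic power series and $\mathbb{Z}_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\MOD}[1]{~(\textup{mod}~#1)}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\df}{\mathfrak{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{abstract}
Let $u$ be an invertible power series over the integers of a $p$-adic field, whose reduction has ramification numbers of size $O(p^n)$. We parametrize all but finitely many periodic points of $u$, equivariantly for an open subgroup of the Galois group, by the conjugates of a system of uniformizers in a $\ZZ_p$-extension. This extension depends only on the reduction of $u$. For such series, with no restriction on $p$ or on ramification, this solves up to a finite extension Lubin's problem of describing the fields generated by periodic points. It also gives an asymptotic formula for the multipliers.
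\end{abstract}

\maketitle

The most familiar infinitely ramified extensions of a $p$-adic field are generated by periodic points. If $a\in\ZZ_p^\times$ has infinite order, then the periodic points of
\[u(T)=(1+T)^a-1\]
in the open unit disk are the numbers $\zeta-1$, with $\zeta$ a root of unity of $p$-power order. More generally, the torsion of a formal group of finite height is the set of periodic points of any automorphism of infinite order. In these examples, everything that one knows about the Galois action comes from the group law. When Lubin \cite{lubin} began the study of arbitrary invertible $p$-adic power series, he observed that the fields generated by their periodic points were ``almost completely unknown.'' If the series commutes with a noninvertible one, he conjectured that a formal group is present after all (see \cite{berger, debaisieux}), but a typical series has no such structure.

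In this note we describe these fields under a hypothesis which involves only the reduction of the series. Let $K/\QQ_p$ be a finite extension with residue field $k$, let $v$ be the valuation on $\CC_p$ with $v(p)=1$, and let $u\in T\OO_K[[T]]$ have $u'(0)\in\OO_K^\times$. We write $u^j$ for the $j$th iterate and $\overline{u}\in k[[T]]$ for the reduction, which we assume to have infinite order. Such series arise from any rational function of degree at least two with good reduction, on each cycle of residue classes on which the reduced map is unramified. Passing to an iterate, we always assume that $\overline{u}'(0)=1$. The set $\Per(u)$ of periodic points in the open unit disk is then the union of the finite sets $\Per_n(u)$ of points of exact period $p^n$ \cite{lubin}. Counted with multiplicity, $u^{p^n}$ has $i_n+1$ fixed points, where
\[i_n=\ord_T\left(\overline{u}^{\,p^n}(T)-T\right)-1.\]

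We say that $u$ has \emph{finite index} if $i_n=O(p^n)$. This can often be read off from a few coefficients. By a theorem of Laubie and Sa\"{i}ne \cite{ls}, it holds whenever $p\nmid i_0$ and $i_1<(p^2-p+1)i_0$. For odd $p$ it holds whenever $\overline{u}=T+aT^2+bT^3+\cdots$ with $a\neq 0$ and $b\neq a^2$ (see \cite{lrl}).

By a theorem of Wintenberger \cite{wint80} (see also \cite{keating09}), there is a local field $L$ with residue field $k$, a totally ramified $\ZZ_p$-extension $L_\infty=\bigcup L_n$ of $L$, and a topological generator $\gamma$ of $\Gal(L_\infty/L)$, such that the field of norms of $L_\infty/L$ is $k((T))$, with $\gamma$ acting by $T\mapsto\overline{u}(T)$. Here $[L_n:L]=p^n$, and $T$ corresponds to a norm-compatible sequence of uniformizers $\pi_n\in L_n$. The series $u$ has finite index precisely when $L$ has characteristic zero, and in that case we regard $L_\infty$ as a subfield of $\Qbar$. Every totally ramified $\ZZ_p$-extension of a $p$-adic field occurs in this way.

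\begin{theorem}\label{th:fields}
Suppose that $u$ has finite index, and let $\widetilde{L}_\infty$ be the Galois closure of $L_\infty$ over $\QQ_p$. Then there is a finite extension $F/K$ such that
\[F(\Per(u))=F\widetilde{L}_\infty,\]
and the Galois group of this field over $F$ is isomorphic to $\ZZ_p^r$ for some $1\leq r\leq[L:\QQ_p]$. For all large $n$ and all $x\in\Per_n(u)$, the field $F(x)$ is the compositum of $F$ with a conjugate of $L_n$.
\end{theorem}

The field of norms was applied to Lubin's dynamical systems by Laubie, Movahhedi, and Salinier \cite{lms}. The closest earlier result, and the idea of comparing periodic points with $L_\infty$, are due to Keating \cite[Theorem~6.1]{keating}. He shows that, after a tame extension of the base, the field generated by a periodic point has a large intersection with a conjugate of $L_\infty$. His theorem has tameness hypotheses; in particular, the absolute ramification indices of $K$ and $L$ must both be less than $p$. Theorem~\ref{th:fields} has no condition of this kind.

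We deduce Theorem~\ref{th:fields} from a more precise statement, which also says where the periodic points are. For a field $N\subseteq\Qbar$ we write $G_N=\Gal(\Qbar/N)$. Let $E_n$ be the set of $\QQ_p$-embeddings $s:L_n\to\Qbar$ which induce $a\mapsto a^{p^n}$ on $k$. The group $G_K$ acts on $E_n$ on the left, and $\gamma$ acts on the right.

\begin{theorem}\label{th:main}
Suppose that $u$ has finite index. Then there exist a finite extension $F/K$, a constant $c>0$, and for all large $n$ a bijection $\Phi:E_n\to\Per_n(u)$, such that
\[\Phi(s\gamma)=u(\Phi(s)),\qquad \Phi(gs)=g\Phi(s),\qquad v\left(\Phi(s)-s(\pi_n)\right)\geq c\]
for all $s\in E_n$ and $g\in G_F$.
\end{theorem}

Note that $c$ does not depend on $n$, whereas $v(\pi_n)$ is of size $p^{-n}$.

The tower $L_\infty$ also governs the multipliers. Define $\chi:G_L\to\ZZ_p$ by $g|_{L_\infty}=\gamma^{\chi(g)}$, and let $\cyc$ be the cyclotomic character. By Tate \cite[\S3.3]{tate}, the space $H^1(G_L,\CC_p)$ has dimension one over $L$, and the classes of $\chi$ and $\log\cyc$ are nonzero. So there is a unique $\kappa\in L^\times$ for which $\log\cyc-\kappa\chi$ is a coboundary.

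\begin{theorem}\label{th:mult}
In Theorem~\ref{th:main} one may choose $\Phi$, and a constant $C$, so that for all large $n$ and all $s\in E_n$ the multiplier $\lambda=(u^{p^n})'(\Phi(s))$ satisfies
\[v\left(\lambda-\exp(p^ns(\kappa))\right)\geq 2n-C.\]
In particular, only finitely many cycles of $u$ have a multiplier which is a root of unity.
\end{theorem}

We record two consequences. Tate proved that a formal group of finite height is determined by the Galois action on its torsion. For an invertible series of finite index the situation is very different, since the Galois action essentially depends only on the reduction.

\begin{corollary}\label{cor:lifts}
Let $u,w\in T\OO_K[[T]]$ have finite index and the same reduction. After removing finitely many cycles from each side, there is a bijection $\Per(u)\to\Per(w)$ which conjugates $u$ to $w$ and commutes with an open subgroup of $G_K$. The multipliers of corresponding cycles of length $p^n$ differ by an element of valuation at least $2n-O(1)$.
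\end{corollary}

The second consequence applies, for instance, to $z^d+b$ with $v(b)>0$.

\begin{corollary}\label{cor:power}
Let $f\in\OO_K[z]$ have reduction $z^d$, where $d\geq 2$ and $p\nmid d$, and let $P$ be the set of periodic points of $f$ with $v(z-1)>0$. Then $F(P)=F(\mu_{p^\infty})$ for some finite extension $F/K$.
\end{corollary}

We prove nothing about the Galois groups of series of infinite index. For these, no description like Theorem~\ref{th:main} is possible: we show at the end of the paper that the bound $[K(x):K]=O(p^n)$ for $x\in\Per_n(u)$ already forces $u$ to have finite index. Nor does the reduction determine the field in general. Two lifts of one formal group of height two give series $[1+p^2](T)$ with the same reduction, but the Galois group of the torsion is virtually abelian for a lift with complex multiplication, and open in $\mathrm{GL}_2(\ZZ_p)$ otherwise \cite{serre67}.

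The plan of the proof is as follows. A point of $\Per_n(u)$ defines a homomorphism from $\OO_{L_n}$ to a fixed quotient of $\OO_{\CC_p}$. We extend it to a root of unity of order nearly $p^n$, and use Tate's vanishing theorem to show that the image is again close to a root of unity. This forces the homomorphism to be close to a field embedding. One step uses compactness, and we have not made $F$ or the constants effective.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:mult}}

Let $\OO$ be the ring of integers of $\CC_p$, with maximal ideal $\mf$. For real $c>0$ we write $a\equiv b\MOD{p^c}$ to mean $v(a-b)\geq c$, and $\OO/p^c$ for the corresponding quotient. For a finite extension $N/M$ of $p$-adic fields, $\varpi_N$ is a uniformizer of $N$ and $\df(N/M)$ is the valuation of the different. Constants, including those implicit in $O(1)$, never depend on $n$ or on the periodic point being considered.

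Assume that $u$ has finite index, and let $e$ be the ramification index of $L/\QQ_p$. Thus $v(\pi_n)=1/(ep^n)$, and $E_n$ consists of $e$ orbits under $\gamma$, each of size $p^n$. We need two standard properties of the field of norms \cite[\S\S2.2, 2.3, 3.3]{wint83}. First, the numbers $i_j$ are the lower ramification breaks of the tower, so that
\begin{equation}\label{eq:breaks}
v(\gamma^a\pi_n-\pi_n)=\frac{i_j+1}{ep^n}\qquad\text{if }v(a)=j<n.
\end{equation}
Consecutive upper breaks eventually differ by $e$, so $i_n-i_{n-1}=ep^n$ for large $n$, and $i_n\sim ep^{n+1}/(p-1)$. In particular, \eqref{eq:breaks} lies between two positive constant multiples of $p^{j-n}$. Second, there is a $c_0>0$ such that for every $n$ the map
\[\rho_n:k[[T]]\to\OO_{L_n}/p^{c_0},\qquad \sum a_iT^i\mapsto\sum[a_i^{p^{-n}}]\pi_n^i,\]
is a surjective ring homomorphism satisfying $\gamma\rho_n(H)=\rho_n(H\circ\overline{u})$. The brackets denote Teichm\"{u}ller lifts. (This holds modulo $\pi_n^{\lceil(p-1)i_n/p\rceil}$, whose valuation tends to $1$.) We take $c_0\leq v(\varpi_K)$. The definition of $E_n$ then gives
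\begin{equation}\label{eq:approx}
s(\gamma^a\pi_n)\equiv u^a(s\pi_n)\MOD{p^{c_0}}\qquad(s\in E_n,\ a\geq 0).
\end{equation}

We begin with some estimates for differents, obtained by the method of \cite[\S3.2]{tate}. Let $\zeta_m$ denote a primitive $p^m$th root of unity.

\begin{lemma}\label{lem:different}
We have $\df(L_n/\QQ_p)=n+O(1)$, and $\df(NL_n/L_n)\to 0$ for each fixed finite extension $N/\QQ_p$. Moreover, there is a $C_1$ such that for all $m,n\geq 0$,
\[\df(L_n(\zeta_m)/L_n)\leq C_1p^{m-n}\quad\text{and}\quad\df(L_n(\zeta_m)/\QQ_p(\zeta_m))\leq C_1p^{n-m}.\]
\end{lemma}

\begin{proof}
Let $M$ be a $p$-adic field with ramification index $e_M$. For a finite Galois extension $A/M$ we have, in the upper numbering (see \cite[Ch.~IV]{serre}),
\begin{equation}\label{eq:diff}
e_M\df(A/M)=\int_{-1}^\infty\left(1-\frac{1}{|\Gal(A/M)^t|}\right)dt.
\end{equation}
Let $B/M$ be another such extension, with $\Gal(B/M)^t$ trivial for $t>t_B$. For these $t$ the groups $\Gal(AB/M)^t$ and $\Gal(A/M)^t$ are isomorphic, and so
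\begin{equation}\label{eq:reldiff}
e_M\df(AB/A)\leq\int_{-1}^{t_B}\frac{dt}{|\Gal(A/M)^t|}.
\end{equation}

Now let $A_n/M$ be either $L_n/L$ or $M(\zeta_n)/M$, and let $\Gamma=\Gal(\bigcup A_n/M)$. By local class field theory, $\Gamma^t$ is open in $\Gamma$, and $\Gamma^{t+e_M}=(\Gamma^t)^p$ for large $t$. Hence $|\Gal(A_n/M)^t|\gg p^{n-t/e_M}$, and this group is trivial for $t\geq e_Mn+O(1)$. The first assertion now follows from \eqref{eq:diff}. From \eqref{eq:reldiff} we get $\df(NA_n/A_n)\ll p^{-n}$ for fixed $N$, on taking for $B$ a Galois extension containing $N$. We also get $\df(L_n(\zeta_m)/L_n)\ll p^{m-n}$ and $\df(L_n(\zeta_m)/L(\zeta_m))\ll p^{n-m}$. Adding $\df(L(\zeta_m)/\QQ_p(\zeta_m))\ll p^{-m}$ to the last of these completes the proof.
\end{proof}

Say that a ring homomorphism $\iota:\OO_M\to\OO/p^c$ has \emph{scale} $\nu$ if
\[v(\iota(\varpi_M))=\nu v(\varpi_M)<c.\]
Then $v(\iota(y))=\nu v(y)$ whenever $\nu v(y)<c$, and $\iota(y)=0$ otherwise. The next lemma is a simple instance of the theory of close fields of Krasner and Deligne \cite{deligne}.

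\begin{lemma}\label{lem:extend}
Let $N/M$ be a finite extension of $p$-adic fields, let $\delta=\df(N/M)$, and let $\iota:\OO_M\to\OO/p^c$ have scale $\nu$, with $\nu\delta<c$.
\begin{enumerate}
\item[(a)] The map $\iota$ extends to $\OO_N$, and every extension has scale $\nu$.
\item[(b)] If $N/M$ is Galois and $\iota_1,\iota_2$ are two extensions, then there is an $h\in\Gal(N/M)$ with $\iota_2\equiv\iota_1h\MOD{p^{c-\nu\delta}}$.
\item[(c)] If $\iota$ is the reduction of an embedding $M\to\Qbar$, then every extension is congruent modulo $p^{c-\delta}$ to an embedding $N\to\Qbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\OO_N=\OO_M[\theta]$, and let $R$ be the minimal polynomial of $\theta$, so that $v(R'(\theta))=\delta$. For (a), send $\theta$ to a root of a monic lift of $\iota(R)$. The scale is unchanged because $\varpi_M$ is a unit times a power of $\varpi_N$.

For (b), let $y\in\OO$ lift $\iota_2(\theta)$, and let $\theta_h\in\OO$ lift $\iota_1(h\theta)$. Then $\sum_h v(y-\theta_h)\geq c$. Choose $h$ to make $v(y-\theta_h)$ maximal. For $h'\neq h$ we have
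\[v(y-\theta_{h'})\leq v(\theta_h-\theta_{h'})=\nu v(h\theta-h'\theta),\]
and the right-hand sides add up to $\nu\delta$. So $v(y-\theta_h)\geq c-\nu\delta$, as required. The proof of (c) is the same, with the $\theta_h$ replaced by the roots of the image of $R$ under the embedding.
\end{proof}

Next we show that an element on which Galois acts approximately by powers must be close to a root of unity. We use two known results. The first is Ax's estimate \cite{ax}: if $y\in\CC_p$ and $v(gy-y)\geq A$ for all $g\in G_N$, then some $y'\in N$ has $v(y-y')\geq A-p/(p-1)^2\geq A-2$. The second is Tate's theorem \cite[\S3.3, Theorem~2]{tate}: if $\eta:G_F\to\ZZ_p^\times$ is a continuous character under which inertia has infinite image, then $H^0(G_F,\CC_p(\eta^{-1}))=H^1(G_F,\CC_p(\eta^{-1}))=0$. In other words, the coboundary map from $\CC_p$ to the Banach space of continuous cocycles is bijective. By the open mapping theorem, there is then a constant $B_\eta$ such that
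\begin{equation}\label{eq:tate}
\inf_{g\in G_F}v(gy-\eta(g)y)\leq v(y)+B_\eta\qquad\text{for all }y\in\CC_p.
\end{equation}

\begin{lemma}\label{lem:roots}
Let $F/\QQ_p$ be finite and let $c>0$. There is a $c'>0$ with the following property. If $z\in 1+\mf$, and if for every $g\in G_F$ there is an $a\in\ZZ$ with $gz\equiv z^a\MOD{p^c}$, then $z\equiv\zeta\MOD{p^{c'}}$ for some $\zeta\in\mu_{p^\infty}$.
\end{lemma}

\begin{proof}
It is enough to bound $v(\log z)$ from below. Indeed, if $v(p^b\log z)\geq 2$, then $z^{p^b}=\zeta^{p^b}\exp(p^b\log z)$ for some $\zeta\in\mu_{p^\infty}$. Hence $(z-\zeta)^{p^b}\equiv 0\MOD{p}$, and we may take $c'=p^{-b}$. Replacing $z$ by $z^{p^j}$, where $j$ depends only on $c$, we may also assume that $c=4$.

Suppose that elements $z_1,z_2,\ldots$ satisfy the hypothesis, and that $\ell_i=\log z_i$ has $v(\ell_i)\to-\infty$. Let $p^{n_i}$ be the order of $z_i$ in $(1+\mf)/(1+p^4\OO)$. Since $v(\ell_i)\geq 4-n_i$, we have $n_i\to\infty$. The group $G_F$ acts on the cyclic group generated by the class of $z_i$ through a character $\eta_i:G_F\to(\ZZ/p^{n_i}\ZZ)^\times$. There are only finitely many continuous characters of $G_F$ with values in a given finite group. So, after passing to a subsequence, there is a continuous $\eta:G_F\to\ZZ_p^\times$ such that for each $m$ we have $\eta_i\equiv\eta\MOD{p^m}$ for all large $i$.

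We claim that the inertia group $I$ has infinite image under $\eta$. If not, then $|\eta_i(I)|=o(p^{n_i})$, and so the fixed field $N_i$ of $\ker\eta_i$ has ramification index $o(p^{n_i})$ over $\QQ_p$. On the other hand, if $p^jv(z_i-1)\geq 1$, then $z_i^{p^j}\equiv 1\MOD{p}$ and so $n_i\leq j+3$. Thus $0<v(z_i-1)<p^{4-n_i}$ for large $i$. By Ax's estimate, $z_i$ is congruent modulo $p^2$ to an element of $N_i$, so $v(z_i-1)$ lies in the value group of $N_i$. The ramification index of $N_i$ therefore exceeds $p^{n_i-4}$, and the claim follows.

Finally, if $a\in\ZZ$ represents $\eta_i(g)$, then $v(g\ell_i-a\ell_i)\geq 4$. So for each $m$, all large $i$, and all $g\in G_F$,
\[v(g\ell_i-\eta(g)\ell_i)\geq\min\{4,v(\ell_i)+m\}=v(\ell_i)+m.\]
This contradicts \eqref{eq:tate} once $m>B_\eta$.
\end{proof}

The following lemma is the main step. It may be viewed as a version, at finite level, of Wintenberger's theorem that the field of norms with its Galois action determines the tower. A result of this type for tame base fields is \cite[Theorem~5.2]{keating}, whose proof also relies on close fields and on a comparison with cyclotomic extensions.

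\begin{lemma}\label{lem:rigid}
Let $F/\QQ_p$ be finite and let $0<c\leq 1$. There is a $c'>0$ such that the following holds for all large $n$. Let $\iota:\OO_{L_n}\to\OO/p^c$ have scale $\nu\in(2/3,3/2)$, and suppose that for every $g\in G_F$ there is an $a$ with $g\iota=\iota\gamma^a$. Then there is an embedding $s:L_n\to\Qbar$, inducing the same map on $k$ as $\iota$, such that $\iota(\pi_n)\equiv s(\pi_n)\MOD{p^{c'}}$.
\end{lemma}

\begin{proof}
Fix $j\geq 0$ with $3C_1p^{-j}\leq c$, and put $\zeta=\zeta_{n-j}$ and $N=L_n(\zeta)$. By Lemma~\ref{lem:different} we have $\nu\df(N/L_n)\leq c/2$. Extend $\iota$ to a homomorphism $\tilde{\iota}$ on $\OO_N$, and let $z\in 1+\mf$ lift $\tilde{\iota}(\zeta)$.

Let $g\in G_F$, write $g\iota=\iota\gamma^a$, and extend $\gamma^a$ to $\tau\in\Gal(N/L)$. The maps $g\tilde{\iota}$ and $\tilde{\iota}\tau$ agree on $\OO_{L_n}$. By Lemma~\ref{lem:extend}(b), we have $g\tilde{\iota}\equiv\tilde{\iota}\tau h\MOD{p^{c/2}}$ for some $h\in\Gal(N/L_n)$. Since $\tau h(\zeta)$ is a power of $\zeta$, it follows that $gz$ is congruent to a power of $z$ modulo $p^{c/2}$. Lemma~\ref{lem:roots} now gives a constant $c_1\in(0,c]$, depending only on $F$ and $c$, and a $\zeta'\in\mu_{p^\infty}$ with $z\equiv\zeta'\MOD{p^{c_1}}$.

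For large $n$ we have $\nu v(\zeta-1)<c_1$, and so $v(\zeta'-1)=\nu v(\zeta-1)$. Thus $\nu$ is a power of $p$. It follows that $\nu=1$, and that $\zeta'$ has the same order as $\zeta$. Consequently the restriction of $\tilde{\iota}$ to $\ZZ_p[\zeta]$ is, modulo $p^{c_1}$, the reduction of the embedding $\zeta\mapsto\zeta'$.

Now fix $m\geq 0$ with $C_1p^{j-m}\leq c_1/2$, so that $\df(L_{n-m}(\zeta)/\QQ_p(\zeta))\leq c_1/2$. By Lemma~\ref{lem:extend}(c), there is an embedding $s$ of $L_{n-m}$ which is congruent to $\iota$ modulo $p^{c_1/2}$ on $\OO_{L_{n-m}}$. In particular, $s$ and $\iota$ agree on $k$. Extend $s$ to $L_n$ in any way. The element $\pi_{n-m}$ is the norm of $\pi_n$, so \eqref{eq:breaks} gives $\pi_{n-m}\equiv\pi_n^{p^m}\MOD{p^{c_2}}$ for some $c_2\in(0,c_1/2]$ independent of $n$. Therefore
\[\iota(\pi_n)^{p^m}\equiv\iota(\pi_{n-m})\equiv s(\pi_{n-m})\equiv s(\pi_n)^{p^m}\MOD{p^{c_2}}.\]
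As $\OO/p^{c_2}$ has characteristic $p$, we may take $c'=p^{-m}c_2$.
\end{proof}

To apply this to periodic points we need their approximate size. As in \cite{lubin95, li}, we consider
\[Q_n(T)=\frac{u^{p^n}(T)-T}{u^{p^{n-1}}(T)-T}.\]
Putting $w=u^{p^{n-1}}$, we have $Q_n=\sum_{a=0}^{p-1}(w^a\circ w-w^a)/(w-T)$. Hence $Q_n\in\OO_K[[T]]$, and
\begin{equation}\label{eq:Q}
Q_n(y)=1+w'(y)+\cdots+w'(y)^{p-1}\qquad\text{if }w(y)=y.
\end{equation}
For large $n$, the series $Q_n$ has $i_n-i_{n-1}=ep^n$ zeros in $\mf$, counted with multiplicity. These include the points of $\Per_n(u)$, which therefore form at most $e$ cycles.

\begin{lemma}\label{lem:size}
We have $ep^nv(x)\to 1$ as $n\to\infty$, uniformly for $x\in\Per_n(u)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, put $t=(1+\varepsilon)/(ep^n)$, and let $v_t$ be the valuation on $\OO_K[[T]]$ given by $v_t(\sum a_iT^i)=\min(v(a_i)+it)$. For an iterate $w$ of $u$, set $\phi(w)=v_t(w-T)-t\geq 0$ and $\Delta H=H\circ w-H$. Then $v_t(\Delta H)\geq v_t(H)+\phi(w)$. Since $w^p-T=\sum_{a=1}^p\binom{p}{a}\Delta^aT$, we obtain
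\begin{equation}\label{eq:binom}
v_t\left(\frac{w^p-T}{w-T}-p\right)\geq\min\{1+\phi(w),(p-1)\phi(w)\},
\end{equation}
and in particular $\phi(w^p)\geq\min\{1+\phi(w),p\phi(w)\}$.

Fix $j\geq 1$ with $p^{1-j}/(p-1)<v(\varpi_K)$. As $n\to\infty$ we have $i_{n-j}t\to(1+\varepsilon)p^{1-j}/(p-1)$. So for large $n$,
\[\phi(u^{p^{n-j}})\geq\min\{v(\varpi_K),i_{n-j}t\}>\frac{p^{1-j}}{p-1}.\]
Applying the previous inequality $j-1$ times gives $\phi(u^{p^{n-1}})>1/(p-1)$, and then \eqref{eq:binom} gives $v_t(Q_n-p)>1$. Thus $v(Q_n(0))=1$, and every zero of $Q_n$ has valuation less than $t$. By Weierstrass preparation, the valuations of the $ep^n$ zeros add up to $1$. The $p^n$ points in the cycle of $x$ all have the same valuation, so $1\leq p^nv(x)+(e-1)p^nt$. Hence $1-(e-1)\varepsilon\leq ep^nv(x)<1+\varepsilon$.
\end{proof}

If $F$ contains all conjugates of $L$, and $s$ is an embedding of $L_n$, then we may extend $s$ to $L_\infty$ and define a character $\chi_s:G_F\to\ZZ_p$ by $gs=s\gamma^{\chi_s(g)}$. It depends only on the restriction of $s$ to $L$, so only finitely many characters arise.

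\begin{lemma}\label{lem:action}
There exist a finite extension $F/K$, containing all conjugates of $L$, and a constant $c>0$, such that for all large $n$ and all $x\in\Per_n(u)$ there is an $s\in E_n$ with
\begin{equation}\label{eq:close}
u^a(x)\equiv s(\gamma^a\pi_n)\MOD{p^c}\qquad\text{for all }a\geq 0
\end{equation}
and
\begin{equation}\label{eq:action}
gx=u^{\chi_s(g)}(x)\qquad\text{for all }g\in G_F,
\end{equation}
where the last exponent is read modulo $p^n$.
\end{lemma}

\begin{proof}
Let $F$ be a finite extension of $K$ containing the conjugates of $L$ and all extensions of $K$ of degree at most $e$. Since $\Per_n(u)$ has at most $e$ cycles, $G_F$ preserves each of them. So $gx=u^{a(g)}(x)$ for a homomorphism $a:G_F\to\ZZ/p^n\ZZ$.

Evaluation at $x$ is a ring homomorphism $k[[T]]\to\OO/p^{c_0/2}$. The kernel of $\rho_n$ is generated by a power $T^i$ with $i/(ep^n)\geq c_0$, and by Lemma~\ref{lem:size} we have $v(x^i)\geq c_0/2$ for large $n$. Evaluation therefore factors through $\rho_n$, giving a homomorphism $\iota:\OO_{L_n}\to\OO/p^{c_0/2}$ with $\iota(\pi_n)=x$. It induces the $p^n$th power map on $k$, it satisfies $g\iota=\iota\gamma^{a(g)}$, and its scale tends to $1$. By Lemma~\ref{lem:rigid}, there are a constant $c\in(0,c_0]$ and an $s\in E_n$ with $x\equiv s(\pi_n)\MOD{p^c}$. Together with \eqref{eq:approx}, this proves \eqref{eq:close}.

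For $g\in G_F$ we now have
\[s(\gamma^{a(g)}\pi_n)\equiv gx\equiv gs(\pi_n)=s(\gamma^{\chi_s(g)}\pi_n)\MOD{p^c}.\]
By \eqref{eq:breaks}, this forces $a(g)\equiv\chi_s(g)\MOD{p^{n-B}}$ for a constant $B$. So the homomorphism $a-\chi_s:G_F\to\ZZ/p^n\ZZ$ is killed by $p^B$. Replacing $F$ by its maximal abelian extension of exponent $p^B$, which is finite, we obtain \eqref{eq:action}.
\end{proof}

We do not yet know that different cycles give different $\gamma$-orbits in $E_n$, or that every orbit occurs. Both facts will follow from a computation of the multipliers, for which we use Fontaine's description \cite[\S\S1--2]{fontaine} of the module $\Omega$ of differentials of $\overline{\ZZ}_p$ over $\ZZ_p$. There is a Galois-equivariant $\overline{\ZZ}_p$-linear isomorphism
\begin{equation}\label{eq:fontaine}
\Omega\cong(\Qbar/\mathfrak{a})(1),\qquad\mathfrak{a}=\{y:v(y)\geq-1/(p-1)\}.
\end{equation}
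Moreover, if $N/\QQ_p$ is finite, then $d\OO_N\subseteq\OO_N\,d\varpi_N$, and the annihilator of $d\varpi_N$ in $\overline{\ZZ}_p$ is generated by the different of $N/\QQ_p$.

\begin{lemma}\label{lem:mult}
For $x$ and $s$ as in Lemma~\ref{lem:action}, the multiplier $\lambda=(u^{p^n})'(x)$ satisfies $v(\lambda-\exp(p^ns(\kappa)))\geq 2n-O(1)$. In particular, for large $n$ we have $v(\lambda-1)=n+v(\kappa)$, and $\lambda$ is not a root of unity.
\end{lemma}

\begin{proof}
By the definition of $\kappa$ there is a $\beta\in\CC_p$, depending only on $s|_L$, with $\log\cyc(g)=s(\kappa)\chi_s(g)+g\beta-\beta$ for $g\in G_F$. We may enlarge $F$ once, independently of $n$, and subtract an element of $F$ from $\beta$. In this way we arrange that $\beta$, $s(\kappa)\chi_s(g)$, and $\cyc(g)-1$ all have valuation at least $2$. With $b_0=\exp\beta$, we then have
\begin{equation}\label{eq:period}
\cyc(g)=\exp(s(\kappa)\chi_s(g))\frac{gb_0}{b_0}\qquad(g\in G_F).
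\end{equation}

By \eqref{eq:action}, the field $N=F(x)$ is equal to $F\,s(L_n)$. For $y\in\OO_N$, let $\delta(y)$ be the valuation of the annihilator of $dy$. We have $\delta(s\pi_n)=\df(L_n/\QQ_p)$, and Lemma~\ref{lem:different} gives $\df(N/\QQ_p)=\df(L_n/\QQ_p)+o(1)$. If $y\in\varpi_N^i\OO_N$ with $i\geq 1$, then $dy\in\varpi_N^{i-1}\OO_N\,d\varpi_N$. So \eqref{eq:close} implies, for large $n$, that
\[\delta(x-s\pi_n)\leq\df(N/\QQ_p)-c+v(\varpi_N)<\delta(s\pi_n).\]
Hence $\delta(x)=\delta(s\pi_n)=n+O(1)$. Under \eqref{eq:fontaine}, then, $dx$ is represented by an element $b\in\Qbar$ with $v(b)=-n+O(1)$.

For $H\in\OO_K[[T]]$, the difference $d(H(x))-H'(x)\,dx$ lies in the submodule generated by $d\OO_K$, which is killed by a fixed power of $p$. Take $H=u^a$, where $a\geq 0$ and $a\equiv\chi_s(g)\MOD{p^n}$. Since $d(gx)=g(dx)$, we find that $\cyc(g)gb-(u^a)'(x)b$ has valuation bounded below. Dividing by $b$, using \eqref{eq:period}, and putting $b_1=bb_0$, we get
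\begin{equation}\label{eq:cocycle}
(u^a)'(x)\equiv\exp(s(\kappa)\chi_s(g))\frac{gb_1}{b_1}\MOD{p^{n-O(1)}}.
\end{equation}
For $g\in G_N$ we have $\chi_s(g)\in p^n\ZZ_p$ and may take $a=0$, which gives $gb_1/b_1\equiv 1\MOD{p^{n-O(1)}}$. By Ax's estimate there is a $b_2\in N$ with $b_2/b_1\equiv 1\MOD{p^{n-O(1)}}$. So \eqref{eq:cocycle} also holds with $b_2$ in place of $b_1$.

Write $\chi_s(G_F)=p^h\ZZ_p$, and choose $\sigma\in G_F$ with $\chi_s(\sigma)=p^h$. Then $\sigma$ generates the cyclic group $\Gal(N/F)$, of order $p^{n-h}$, and
\[(u^{p^h})'(x)=\exp(p^hs(\kappa))\frac{\sigma b_2}{b_2}\exp(y)\]
for some $y\in N$ with $v(y)\geq n-O(1)$. Now take norms to $F$. Since $\sigma x=u^{p^h}(x)$, the chain rule shows that the norm of the left side is $\lambda$. Thus
\[\lambda=\exp(p^ns(\kappa))\exp(\Tr_{N/F}y).\]
Finally, $v(\Tr_{N/F}y)\geq v(y)+\df(N/F)-1\geq 2n-O(1)$. The last assertion of the lemma follows, because a root of unity $\zeta\neq 1$ has $v(\zeta-1)\leq 1$.
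\end{proof}

We can now finish the proof of both theorems. By Lemma~\ref{lem:mult}, only finitely many periodic points $y$ have a multiplier which is a root of unity. These multipliers lie in $1+\mf$, so they have $p$-power order, and for large $n$ we have $(u^{p^{n-1}})'(y)=1$ at all such points. By \eqref{eq:Q}, no zero of $Q_n$ is then fixed by $u^{p^{n-1}}$. So every zero of $Q_n$ lies in $\Per_n(u)$, and it is simple because its multiplier is not $1$. It follows that $\Per_n(u)$ consists of exactly $e$ cycles.

Choose a point $x$ in each cycle, and a corresponding $s\in E_n$ as in Lemma~\ref{lem:action}. Suppose that points $x$ and $x'$ in different cycles give the same $\gamma$-orbit in $E_n$. Replacing $x'$ by an iterate, we may assume that \eqref{eq:close} holds for both with the same $s$. Factoring $u^{p^n}(T)-T$ by Weierstrass preparation and differentiating at $x$, we have
\[v(\lambda-1)=\sum_{\substack{u^{p^n}(y)=y\\ y\neq x}}v(x-y)\geq 2\sum_{a=1}^{p^n-1}\min\{c,v(\pi_n-\gamma^a\pi_n)\},\]
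where the first sum is taken with multiplicity, and the inequality comes from the terms $y=u^a(x)$ and $y=u^a(x')$. Without the truncation at $c$, the last sum would be $\df(L_n/L)=n+O(1)$. By \eqref{eq:breaks}, the truncation affects a bounded number of terms, each of bounded size. So $v(\lambda-1)\geq 2n-O(1)$, which contradicts Lemma~\ref{lem:mult} for large $n$.

The $e$ cycles therefore correspond bijectively to the $e$ orbits of $\gamma$ in $E_n$. For each chosen pair $(x,s)$, define $\Phi(s\gamma^a)=u^a(x)$. This is a bijection $E_n\to\Per_n(u)$ which carries $\gamma$ to $u$. It commutes with $G_F$ by \eqref{eq:action}, and satisfies $v(\Phi(s)-s(\pi_n))\geq c$ by \eqref{eq:close}. This proves Theorem~\ref{th:main}, and Theorem~\ref{th:mult} follows from Lemma~\ref{lem:mult}.

\section{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{th:fields}]
Take $F$ as in Theorem~\ref{th:main}, enlarged to contain the conjugates of $L$ and the finitely many periodic points not in the image of $\Phi$. Since $\Phi$ is an equivariant bijection, $s$ and $\Phi(s)$ have the same stabilizer in $G_F$, and so $F(\Phi(s))=F\,s(L_n)$. This gives the last assertion, as well as the inclusion $F(\Per(u))\subseteq F\widetilde{L}_\infty$. Conversely, since $k$ is finite, any $\QQ_p$-embedding of $L_\infty$ restricts to an element of $E_n$ for infinitely many $n$, and so its image lies in $F(\Per(u))$. Finally, the characters $\chi_s$ identify $\Gal(F\widetilde{L}_\infty/F)$ with a nonzero closed subgroup of $\ZZ_p^{[L:\QQ_p]}$.
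\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lifts}]
The sets $E_n$ and the element $\kappa$ depend only on the reduction. If $\Phi_u$ and $\Phi_w$ are the bijections given by Theorems~\ref{th:main} and~\ref{th:mult}, then $\Phi_w\circ\Phi_u^{-1}$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The reduction of $f(z)-z$ is nonzero and vanishes at $1$. So, after a finite extension of $K$, there is a fixed point $\xi\in K$ with $v(\xi-1)>0$. Choose $r\geq 1$ such that $a=d^r\equiv 1\MOD{p^2}$, and let $u(T)=f^r(\xi+T)-\xi$. Then $P=\xi+\Per(u)$ and $\overline{u}=(1+T)^a-1$. Let $K_0$ be the maximal unramified subfield of $K$, and let $h=v(a-1)$. The series $\overline{u}$ gives the action of $\zeta\mapsto\zeta^a$ on the field of norms of $K_0(\mu_{p^\infty})/K_0(\mu_{p^h})$. So $u$ has finite index, and we may take $L_\infty=K_0(\mu_{p^\infty})$. This field is Galois over $\QQ_p$, and Theorem~\ref{th:fields} applies.
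\end{proof}

It remains to justify the claim that the hypothesis of finite index is necessary. Suppose only that $\overline{u}$ has infinite order, and that $[K(x):K]=O(p^n)$ for $x\in\Per_n(u)$. By \eqref{eq:Q} we have $Q_n(0)\to p$, so for large $n$ the valuations of the $i_n-i_{n-1}$ zeros of $Q_n$ add up to $1$. Each zero has period dividing $p^n$, hence degree $O(p^n)$ over $\QQ_p$, and hence valuation $\gg p^{-n}$. Therefore $i_n-i_{n-1}=O(p^n)$, and $u$ has finite index.

\end{document}
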